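\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The Embedding Problem for Probability Measures on Discrete Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the embedding problem for discrete groups: all infinitely divisible probability measures on such a group belong to continuous convolution semigroups if and only if the neutral element is the only infinitely divisible element of the group.
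On an arbitrary discrete group, these measures are translates of Poisson measures.
We also deduce the embedding conjecture on connected Lie groups for purely atomic measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group with neutral element $1$. We write convolution as a product and identify $x\in G$ with the point mass at $x$. A probability measure $\mu\in\ell^1(G)$ is said to be
\begin{enumerate}[(a)]
\item \emph{infinitely divisible} if for every $n\in\N$ there is a probability measure $\nu$ with $\nu^n=\mu$, and
\item \emph{embeddable} if $\mu=\mu_1$ for a weakly continuous family $(\mu_t)_{t\geq0}$ of probability measures with $\mu_{s+t}=\mu_s\mu_t$ for all $s,t\geq0$.
\end{enumerate}
Clearly, (b) implies (a). The \emph{embedding problem} asks on which groups the converse holds.

The basic examples are as follows. For a finite subgroup $H$ with uniform distribution $\omega_H$, put $\exp_HV\coloneqq\omega_H+\sum_{j\geq1}V^j/j!$. If $Q=\omega_HQ\omega_H$ is a finite positive measure of mass $\norm{Q}$, then
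\[ \pi_t\coloneqq\exp_H\bigl(t(Q-\norm{Q}\omega_H)\bigr) \]
is a family as in (b), and $\pi_1$ is called a \emph{Poisson measure} with idempotent $\omega_H$. An element $z$ is \emph{infinitely divisible} in a group $C$ if it has an $n$-th root in $C$ for every $n\in\N$.

Our main theorem says that point masses are the only obstruction to embeddability (see Theorem \ref{thm:embedding}):

\begin{thm}
\label{thm:main}
For a discrete group $G$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every infinitely divisible probability measure on $G$ is embeddable.
\item Every infinitely divisible probability measure on $G$ is a Poisson measure.
\item No element of $G$ other than $1$ is infinitely divisible.
\end{enumerate}
\end{thm}

Condition (iii) holds, for instance, in all residually finite groups and in all word hyperbolic groups. Without any condition on the group we obtain the following description (see Theorem \ref{thm:structure}):

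\begin{thm}
\label{thm:shift}
Every infinitely divisible probability measure on a discrete group $G$ has the form $z\pi$, where $\pi$ is a Poisson measure and $z$ is an infinitely divisible element of $G$ that commutes with each point of the support of $\pi$.
\end{thm}

Definitions (a) and (b) make sense on every locally compact group, and our results have a consequence for Lie groups (see Corollary \ref{cor:lie}):

\begin{cor}
On a connected Lie group, every purely atomic infinitely divisible probability measure is embeddable.
\end{cor}

Example \ref{ex:tdlc} shows that Theorems \ref{thm:main} and \ref{thm:shift} both fail for totally disconnected groups.

\medskip

The embedding problem has been studied for more than sixty years; we refer to \cite[Ch III]{heyer} and \cite{mccrudden2006} for its history. B\"oge proved that infinitely divisible measures on finite groups are Poisson measures \cite{boege1959}. His later work \cite{boege1964} led to the theory of root compact groups, in which the roots of a measure form a relatively compact set. Abelian groups were treated by Parthasarathy, Ranga Rao and Varadhan \cite{prv}. The parallel question for finite stochastic matrices was answered by Kingman \cite{kingman}.

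The closest predecessor of our results is due to Dani and McCrudden \cite{dm1996}. They proved Theorem \ref{thm:shift} for groups of real matrices with the discrete topology, with $z$ infinitely divisible in the centralizer of the support. Corollary \ref{cor:exact} recovers this over every field. An analogue for linear $p$-adic groups is given in \cite{mw}. Shah \cite{shah} showed that limits of powers $\nu_n^{k_n}$ on totally disconnected groups are embeddable provided that $\nu_n$ tends to the point mass at $1$. The roots of a given measure need not have this property, and they need not have any convergent subsequence. We know of no earlier result that covers all discrete groups.

It is a long-standing conjecture that (a) implies (b) on every connected Lie group. This was proved by Dani and McCrudden for groups that have a linear representation with discrete kernel \cite{dm1992}, and further cases can be found in \cite{dgs}. Corollary \ref{cor:lie} places no restriction on the group, but it settles the conjecture only for purely atomic measures.

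\medskip

Our method comes from L\'evy's theorem that each entry of a positive matrix semigroup vanishes always or never. Gerlach \cite[Thm 2.1]{gerlach}, building on arguments of Ornstein and Chung \cite[Thm II.1.5]{chung}, proves the central step of that theorem by counting. He fixes a finite set $F$ of states that carries almost all of the relevant mass, forms a number of disjoint layers of states proportional to $\#F$, and uses that at most $\#F$ layers can meet $F$.

We apply this count to roots. A root of high order turns out to consist of a deterministic step $x$ and a rare jump. If the jump $y$ occurs at time $i$, it contributes the conjugate $x^iyx^{-i}$ to the final position, and these conjugates take the place of the layers. The count shows that almost all jumps have at most $2\#F$ different conjugates. This replaces the compactness of the set of roots as well as the theory of linear groups.

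\medskip

In short, Section \ref{sec:powers} describes the limits of convolution powers on discrete groups, and Section \ref{sec:divisible} derives the results above. The appendix contains a further application, Khinchin's theorem on triangular arrays for arbitrary discrete groups.

\section{Limits of Convolution Powers}
\label{sec:powers}

We denote the norms of $\ell^1(G)$ and $\ell^2(G)$ by $\norm{\cdot}$ and $\norm{\cdot}_2$, the set of atoms of a measure by $\supp$, and the normalizer of $H$ by $N(H)$. Convolution with a probability measure, on either side, is a contraction for both norms. We write $\alpha_n\approx\beta_n$ if $\norm{\alpha_n-\beta_n}\to0$. Recall that a bounded tight sequence in $\ell^1(G)$ has a norm convergent subsequence.

Throughout this section, $\nu_n$ and $\mu$ are probability measures on $G$ and $k_n\in\N$ are such that
\[ k_n\to\infty\quad\text{and}\quad\nu_n^{k_n}\to\mu\text{ pointwise.} \]
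By Scheff\'e's lemma the convergence holds in norm. We pass to subsequences and discard finitely many terms without changing the notation. Within computations the index $n$ is often omitted.

The first lemma combines two classical devices: the shift compactness of factors \cite[Ch III]{parthasarathy} and the occurrence of idempotents in limits of convolution products \cite{csiszar}.

\begin{lemma}
\label{lem:coset}
Let $l_n\leq k_n$ and $\rho_n\coloneqq\nu_n^{l_n}$, and assume that $\norm{\rho_n}_2-\norm{\rho_n^2}_2\to0$. Then, along a subsequence, $\rho_n\approx\omega_Hu_n$ for a finite subgroup $H$ and elements $u_n\in N(H)$.
\end{lemma}
\begin{proof}
Let $0<\eps\leq1/2$ and choose a finite set $F_\eps$ with $\nu_n^{k_n}(F_\eps)>1-\eps$ for all $n$. Since $\nu_n^{k_n}$ is an average of right translates of $\rho_n$, there are $b_{n,\eps}\in G$ with $\rho_n(F_\eps b_{n,\eps}^{-1})>1-\eps$. Put $b_n\coloneqq b_{n,1/2}$. The sets $F_\eps b_{n,\eps}^{-1}$ and $F_{1/2}b_n^{-1}$ intersect, so that
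\[ (\rho_nb_n)(F_\eps F_\eps^{-1}F_{1/2})>1-\eps. \]
Thus $(\rho_nb_n)$ is tight. In the same way, $(c_n\rho_n)$ is tight for suitable $c_n\in G$. We may therefore assume that $\rho_nb_n\to\alpha$ and $c_n\rho_n\to\beta$ for probability measures $\alpha$ and $\beta$. Then $c_n\rho_n^2b_n\to\beta\alpha$, and the hypothesis yields
\[ \norm{\beta\alpha}_2=\norm{\alpha}_2=\norm{\beta}_2. \]

The groups $H\coloneqq\{h:h\alpha=\alpha\}$ and $H'\coloneqq\{h:\beta h=\beta\}$ are finite. Fix $y_0\in\supp\beta$ and $y_1\in\supp\alpha$. As $\beta\alpha=\sum_y\beta(y)\,y\alpha$, the strict convexity of $\ell^2(G)$ shows that the translates $y\alpha$, $y\in\supp\beta$, all coincide. Together with the symmetric argument this gives
\[ y_0H'\subseteq\supp\beta\subseteq y_0H\quad\text{and}\quad Hy_1\subseteq\supp\alpha\subseteq H'y_1. \]
Hence $H=H'$, $\alpha=\omega_Hy_1$ and $\beta=y_0\omega_H$. With $u_n\coloneqq y_1b_n^{-1}$ we obtain
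\[ \omega_Hu_n\approx\rho_n\approx c_n^{-1}y_0\omega_H. \]
Uniform distributions on two different sets of $\#H$ elements have distance at least $2/\#H$. For large $n$, the right coset $Hu_n$ is therefore also a left coset, which means that $u_n\in N(H)$.
\end{proof}

We now split $\nu_n$ into a deterministic step and a rare jump.

\begin{lemma}
\label{lem:rare}
Along a subsequence there are a finite subgroup $H$, elements $x_n\in N(H)$ and probability measures $\sigma_n=\omega_H\sigma_n\omega_H$ such that the following assertions hold for $\theta_n\coloneqq1-\nu_n(Hx_n)$:
\begin{enumerate}[(a)]
\item The sequence $(k_n\theta_n)$ is bounded.
\item The measures $\tilde\nu_n\coloneqq\bigl((1-\theta_n)\omega_H+\theta_n\sigma_n\bigr)x_n$ satisfy $\tilde\nu_n^{k_n}\to\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: Choice of $H$ and $x_n$.}
The norm $\norm{\nu_n^i}_2$ decreases in $i$. By a diagonal argument we may assume that $a_j\coloneqq\lim_n\norm{\nu_n^{\lceil k_n/j\rceil}}_2$ exists for every $j\in\N$. The numbers $a_j$ increase to some $a\leq1$. If $j_n\to\infty$ slowly enough, then $l_n\coloneqq\lceil k_n/j_n\rceil$ satisfies $l_n=o(k_n)$ and $\norm{\nu_n^{l_n}}_2\to a$. By monotonicity,
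\begin{equation}
\label{eqn:flat}
\norm{\nu_n^{i_n}}_2\to a\quad\text{whenever }l_n\leq i_n=o(k_n),
\end{equation}
and the same is true along every subsequence. In particular, Lemma \ref{lem:coset} applies. We may thus assume that $\nu_n^{l_n}\approx\omega u_n=u_n\omega$, where $\omega\coloneqq\omega_H$. It follows that $a^2=1/\#H$.

Let $i_n=o(k_n)$. Since $\nu^{l+i}\approx u\omega\nu^i$, we infer from \eqref{eqn:flat} that $\norm{\omega\nu^i}_2^2\to1/\#H$. On the other hand, summation over the right cosets of $H$ gives
\[ \#H\cdot\norm{\omega\nu^i}_2^2=\sum_{Hy}\nu^i(Hy)^2\leq\max_{y\in G}\nu^i(Hy). \]
Consequently,
\begin{equation}
\label{eqn:onecoset}
\max_{y\in G}\nu_n^{i_n}(Hy)\to1\quad\text{whenever }i_n=o(k_n).
\end{equation}
For $i_n=1$ this yields $x_n\in G$ with $\theta_n\to0$, that is, $\omega\nu\approx\omega x$. As $\nu$ commutes with $\nu^l$, we have $\nu\omega u\approx u\omega\nu$. Hence $\nu\omega\approx\omega g$ for $g\coloneqq uxu^{-1}$. The measure $\nu\omega$ is invariant under right translations by $H$, so $\omega gh\approx\omega g$ for all $h\in H$. For large $n$ this forces $HgH=Hg$. Thus $g$ normalizes $H$, and so does $x$.

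\emph{Step 2: Proof of (a).}
Write $\nu=(1-\theta)\tau+\theta\kappa$, where $\tau$ and $\kappa$ are probability measures, $\tau$ is concentrated on $Hx$, and $\kappa(Hx)=0$ unless $\theta=0$. Suppose that $k_n\theta_n\to\infty$ along a subsequence, and let $i\coloneqq\lfloor1/\theta\rfloor=o(k)$. In the expansion of $\nu^i$, the term without a factor $\kappa$ is concentrated on $Hx^i$ and has mass $(1-\theta)^i\to e^{-1}$. The terms with exactly one factor $\kappa$ vanish on $Hx^i$, because $x$ normalizes $H$. Their total mass is $i\theta(1-\theta)^{i-1}\to e^{-1}$. So no right coset has mass larger than $1-e^{-1}+o(1)$, which is incompatible with \eqref{eqn:onecoset}.

\emph{Step 3: Proof of (b).}
By (a) we have $l\theta\to0$, whence $\tau^l\approx\nu^l\approx\omega u$. Since $\tau^l$ is concentrated on $Hx^l$, it follows that $\eta\coloneqq\norm{\tau^l-\omega x^l}\to0$. Multiplication by powers of $\tau$ shows that
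\begin{equation}
\label{eqn:mixing}
\norm{\tau^i-\omega x^i}\leq\eta\quad\text{for all }i\geq l.
\end{equation}
Put $\sigma\coloneqq\omega\kappa\omega x^{-1}$, so that $\tilde\nu=(1-\theta)\omega x+\theta\omega\kappa\omega$.

Let $J$ be a random subset of $\{1,\dots,k\}$ that contains each element independently with probability $\theta$. Then $\nu^k$ is the expectation of the product $\tau^{i_0}\kappa\tau^{i_1}\cdots\kappa\tau^{i_r}$, in which the $r=\#J$ factors $\kappa$ stand at the positions in $J$. There is a corresponding formula for $\tilde\nu^k$. If $i_0,\dots,i_r\geq l$, then by \eqref{eqn:mixing} the two products differ by at most $(r+1)\eta$. Otherwise $J$ contains one of the first $l$ or last $l$ positions, or two positions at distance at most $l$. This has probability at most $2l\theta+kl\theta^2$. Therefore
\[ \norm{\nu^k-\tilde\nu^k}\leq(k\theta+1)\eta+2(2l\theta+kl\theta^2)\to0. \qedhere \]
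\end{proof}

Nothing is known so far about the elements $x_n$, which may leave every finite set. Their action on the jumps is controlled in Step 2 of the next proof, which adapts the count from \cite[Thm 2.1]{gerlach}.

\begin{thm}
\label{thm:powers}
There are a finite subgroup $H$, a Poisson measure $\pi$ with idempotent $\omega_H$ and an element $z\in G$ such that $\mu=\pi z$. Moreover, along a subsequence there are $x_n\in N(H)$ with the following properties:
\begin{enumerate}[(a)]
\item $\nu_n(Hx_n)\to1$, and $x_n^{k_n}=z$ for all $n$.
\item For every $y\in\supp\pi$ there is $q\in\N$ such that $x_n^q$ commutes with $y$ for all large $n$.
\end{enumerate}
\end{thm}
\begin{proof}
We keep the notation of Lemma \ref{lem:rare} and write $\omega\coloneqq\omega_H$.

\emph{Step 1: Tightness of the jumps.}
Let $\sigma^{(i)}\coloneqq x^i\sigma x^{-i}$ and $w_i\coloneqq\theta(\sigma^{(i)}-\omega)$, and define
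\[ \Pi_n\coloneqq(\omega+w_0)(\omega+w_1)\cdots(\omega+w_{k-1})\quad\text{and}\quad Q_n\coloneqq\theta\sum_{i=0}^{k-1}\sigma^{(i)}. \]
Then $\tilde\nu^k=\Pi_nx^k$. Each factor of $\Pi_n$ equals $(1-\theta)\omega+\theta\sigma^{(i)}$. Keeping only the terms with at most one factor $\sigma^{(i)}$, we find
\[ \Pi_n\geq(1-\theta)^k(\omega+Q_n)\geq c\,(\omega+Q_n) \]
with a constant $c>0$, because $k\theta$ is bounded. In particular, $\tilde\nu^k$ has mass at least $c/\#H$ at the point $x^k$. By tightness, the points $x_n^{k_n}$ lie in a finite set. We may assume that they are all equal to one element $z$. This gives (a), and $\Pi_n\to\pi\coloneqq\mu z^{-1}$.

Since $cQ_n\leq\Pi_n$, the sequence $(Q_n)$ is bounded and tight. After a last passage to a subsequence it converges in norm to a positive measure $Q=\omega Q\omega$.

\emph{Step 2: Counting conjugates.}
Fix $\eps>0$ and a non-empty finite set $F$ such that $Q_n(G\setminus F)<\eps$ for all $n$. Let $N\coloneqq\#F$ and
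\[ A_n\coloneqq\bigl\{y\in G:\#\{x_n^iyx_n^{-i}:i\in\Z\}>2N\bigr\}. \]
This set is invariant under conjugation by $x_n$, so that $Q_n(A_n)=k\theta\sigma(A_n)$.

If $y\in A_n$, then the conjugates $x^iyx^{-i}$ for $2N$ consecutive values of $i$ are distinct, and at most $N$ of them lie in $F$. Hence $x^iyx^{-i}\in F$ holds for at most $N\lceil k/(2N)\rceil\leq k/2+N$ indices $0\leq i<k$. Summation over $y\in A_n$ with the weights $\theta\sigma(y)$ yields
\[ Q_n(A_n)\leq\eps+Q_n(A_n\cap F)\leq\eps+\theta\sigma(A_n)\Bigl(\frac k2+N\Bigr)\leq\eps+\frac12Q_n(A_n)+N\theta. \]
As $\theta\to0$, we conclude that
\begin{equation}
\label{eqn:count}
Q_n(A_n)\leq3\eps\quad\text{for all large }n.
\end{equation}
Note that for $q\coloneqq(2N)!$ the element $x_n^q$ commutes with every point outside $A_n$.

\emph{Step 3: Averaging.}
The last observation implies that $\norm{w_i-w_j}\leq2\theta\sigma(A_n)$ whenever $i\equiv j\pmod q$. Moreover, $\norm{w_i}\leq2\theta$ for all $i$. Let $m\coloneqq\lfloor k/q\rfloor$ and
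\[ B\coloneqq(\omega+w_0)\cdots(\omega+w_{q-1}),\qquad W\coloneqq\sum_{i=0}^{q-1}w_i,\qquad V_n\coloneqq\sum_{i=0}^{k-1}w_i=Q_n-\norm{Q_n}\omega. \]
In $\Pi_n$ and $V_n$ we replace $w_i$ by $w_{i\bmod q}$ for $i<mq$, and by $0$ for the remaining indices. All factors are probability measures, so \eqref{eqn:count} gives
\begin{equation}
\label{eqn:periodic}
\max\bigl\{\norm{\Pi_n-B^m},\norm{V_n-mW}\bigr\}\leq2Q_n(A_n)+2q\theta\leq7\eps
\end{equation}
for large $n$. The probability measures $B$ and $\exp_HW$ both differ from $\omega+W$ by at most $e^{2q\theta}-1-2q\theta$. Therefore
\[ \norm{B^m-\exp_H(mW)}\leq2m\,(e^{2q\theta}-1-2q\theta)=O(qk\theta^2)\to0. \]
Finally, $\norm{\exp_HV_n-\exp_H(mW)}\leq\norm{V_n-mW}$ by the formula
\[ \exp_HV_n-\exp_H(mW)=\int_0^1\exp_H(sV_n)\,(V_n-mW)\,\exp_H\bigl((1-s)mW\bigr)\,ds, \]
in which the exponentials are probability measures. Combining these estimates with \eqref{eqn:periodic} and letting $n\to\infty$, we obtain
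\[ \norm{\pi-\exp_H(Q-\norm{Q}\omega)}\leq14\eps. \]
Since $\eps$ was arbitrary, $\pi$ is a Poisson measure.

\emph{Step 4: Proof of (b).}
Let $y\in\supp Q$ and apply Step 2 with $\eps<Q(y)/3$. As $Q_n(y)\to Q(y)$, estimate \eqref{eqn:count} shows that $y\notin A_n$ for large $n$. Thus $y$ has the property in (b). Every $y\in H$ has it as well, with $q=(\#H)!$. The elements with this property form a subgroup, and $\supp\pi$ is the semigroup generated by $H\cup\supp Q$.
\end{proof}

\section{Infinitely Divisible Measures}
\label{sec:divisible}

We apply Theorem \ref{thm:powers} to the roots of a fixed measure. The centralizer of a set $S\subseteq G$ is denoted by $C(S)$. The following statement is slightly more precise than Theorem \ref{thm:shift}.

\begin{thm}
\label{thm:structure}
Let $\mu$ be an infinitely divisible probability measure on a discrete group $G$. Then $\mu=z\pi$ for a Poisson measure $\pi$ and an element $z\in C(\supp\pi)$ which is infinitely divisible in $C(S)$ for every finite set $S\subseteq\supp\pi$.
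\end{thm}
\begin{proof}
Let $k_n\coloneqq n!$, choose $\nu_n$ with $\nu_n^{k_n}=\mu$, and take $\pi$, $z$ and $x_n$ from Theorem \ref{thm:powers}. Given a finite set $S\subseteq\supp\pi$, there is $q\in\N$ with $x_n^q\in C(S)$ for all large $n$. Let $m\in\N$. For large $n$ the number $qm$ divides $k_n$, so $x_n^{k_n/m}$ is an $m$-th root of $z$ in $C(S)$. In particular, $z$ commutes with every point of $\supp\pi$, and $\mu=\pi z=z\pi$.
\end{proof}

\begin{thm}
\label{thm:embedding}
The conditions (i), (ii) and (iii) of Theorem \ref{thm:main} are equivalent.
\end{thm}
\begin{proof}
By Theorem \ref{thm:structure}, (iii) implies (ii), and (ii) clearly implies (i). Assume (i) and let $z\in G$ be infinitely divisible. Then the point mass at $z$ equals $\mu_1$ for a continuous convolution semigroup $(\mu_t)$. For $0\leq t\leq1$, the relation $\mu_t\mu_{1-t}=z$ forces $\mu_t$ to be a point mass. By continuity this point mass does not depend on $t$. As $\mu_0$ is idempotent, $z=1$.
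\end{proof}

\begin{rem}
In a group of finite exponent only $1$ is infinitely divisible. Hence (iii) holds in all residually finite groups, which by Malcev's theorem include the finitely generated linear groups over any field. It also holds in word hyperbolic groups. There the orders of torsion elements are bounded, and the centralizer of an element of infinite order, which contains all its roots, is virtually cyclic \cite[Ch III.$\Gamma$]{bh}.
\end{rem}

When finitely many points determine the relevant centralizer, Theorem \ref{thm:structure} becomes a characterization.

\begin{cor}
\label{cor:exact}
Let $\mu$ be a probability measure on a discrete group $G$. Assume that $G$ is linear over some field or that the subgroup generated by $\supp\mu$ is finitely generated. Then $\mu$ is infinitely divisible if and only if $\mu=z\pi$ for a Poisson measure $\pi$ and an element $z$ that is infinitely divisible in $C(\supp\pi)$.
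\end{cor}
\begin{proof}
If $w\in C(\supp\pi)$ and $w^m=z$, then $(w\pi_{1/m})^m=z\pi$, because $\supp\pi_{1/m}=\supp\pi$. Conversely, let $z$ and $\pi$ be as in Theorem \ref{thm:structure}. In the linear case we choose a finite set $S\subseteq\supp\pi$ with the same linear span as $\supp\pi$. In the other case we choose $S$ such that $S\cup\{z\}$ generates the same group as $\supp\mu$; this group contains $\supp\pi$. In both cases every root of $z$ in $C(S)$ belongs to $C(\supp\pi)$.
\end{proof}

For the application to Lie groups we need a fact on centralizers, for which we claim no novelty. The identity component of a Lie group $L$ is denoted by $L^0$.

\begin{lemma}
\label{lem:components}
Let $S$ be a finite subset of a connected Lie group $G$. Then $C(S)/C(S)^0$ is virtually polycyclic.
\end{lemma}
\begin{proof}
Call a second countable Lie group \emph{tame} if its group of components is virtually polycyclic. This property passes to quotients and extensions. It also passes from $L$ to a closed normal subgroup $K$. Indeed, $K/(K\cap L^0)$ embeds into $L/L^0$. The group of components of $K\cap L^0$ is a quotient of the fundamental group of $L^0/(K\cap L^0)$, which is finitely generated and abelian.

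Let $Z$ be the center and $\mathfrak g$ the Lie algebra of $G$. Via $\Ad$, we regard $M\coloneqq G/Z$ as a subgroup of $\GL(\mathfrak g)$, but keep its quotient topology. The derived algebra of a real linear Lie algebra is algebraic \cite[Cor 7.9]{borel}. Thus the commutator group $M'$ is the identity component of a real algebraic group. In particular, it is semialgebraic and closed in $\GL(\mathfrak g)$. It is then also closed in $M$, and the two topologies agree on it.

Let $\tilde B$ be the algebraic group of all elements of $\GL(\mathfrak g)$ that normalize the Lie algebra of $M'$ and commute with $\Ad(S)$. Then $B\coloneqq M\cap\tilde B$ is the centralizer of $\Ad(S)$ in $M$. The group $B\cap M'=\tilde B\cap M'$ is semialgebraic and so has finitely many components. The group $\tilde BM'$ is semialgebraic and hence closed in $\GL(\mathfrak g)$. Therefore $BM'=M\cap\tilde BM'$ is a closed normal subgroup of $M$, and $B/(B\cap M')\cong BM'/M'$ is tame. It follows that $B$ is tame.

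Since $Z$ is tame, so is the preimage $L$ of $B$ in $G$. Finally, $C(S)$ is the kernel of the continuous homomorphism $L\to Z^S$, $g\mapsto(gsg^{-1}s^{-1})_{s\in S}$.
\end{proof}

\begin{cor}
\label{cor:lie}
Let $\mu$ be a purely atomic infinitely divisible probability measure on a connected Lie group $G$. Then $\mu$ is embeddable.
\end{cor}
\begin{proof}
The atomic part of $\nu^n$ is the $n$-th power of the atomic part of $\nu$. So all roots of $\mu$ are purely atomic, and Theorem \ref{thm:structure} applies to $G$ with the discrete topology. Write $\mu=z\pi$ accordingly. Choose a finite set $S\subseteq\supp\pi$ for which the space of $\Ad(S)$-fixed vectors has minimal dimension. This space is the Lie algebra of $C\coloneqq C(S)$, and by minimality it is fixed by $\Ad(\supp\pi)$.

Virtually polycyclic groups are residually finite and have a torsion-free normal subgroup of finite index. Let $r$ be such an index for $C/C^0$. As $z$ is infinitely divisible in $C$, residual finiteness gives $z\in C^0$. If $w\in C$ and $w^{rm}=z$, then $wC^0$ is a torsion element, so $w^r\in C^0$. Thus $z$ is infinitely divisible in $C^0$.

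By a theorem of McCrudden \cite{mccrudden1981}, every infinitely divisible element of a connected Lie group lies on a one-parameter subgroup. Hence $z=\exp X$ for some $X$ in the Lie algebra of $C$. The elements $\exp(tX)$ centralize $\supp\pi$, and $\mu_t\coloneqq\exp(tX)\pi_t$ is the required semigroup.
\end{proof}

The count in Theorem \ref{thm:powers} uses that compact sets are finite. This cannot be dispensed with, even in the absence of connected subgroups.

\begin{example}
\label{ex:tdlc}
There is a totally disconnected locally compact group $G$ that satisfies (iii) and carries an infinitely divisible probability measure no translate of which is embeddable.

Let $V$ be the compact group of all functions $\Q/\Z\to\Z/3\Z$. Let $D_m\subseteq\Q/\Z$ be the subgroup of order $3^m$, let $V_0\subseteq V$ consist of the functions that are invariant under translation by all $D_m$, and put $K\coloneqq V/V_0$. The discrete group $\Gamma\coloneqq\bigoplus_{n\in\N}\Z/n\Z$ acts on $V$ and $K$, with the generator $\gamma_n$ of the $n$-th summand translating the argument by $1/n$. We set $G\coloneqq K\rtimes\Gamma$.

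Since $\Gamma$ is residually finite, an infinitely divisible element $f$ of $G$ lies in $K$. Suppose that $f\neq0$. For $m\in\N$, write $f=(g\gamma)^{3^m}$ with $g\in K$ and $\gamma\in\Gamma$. Then $\gamma^{3^m}=1$ and $f=\sum_{i<3^m}\gamma^i\cdot g$. As $K$ has exponent $3$, this sum would vanish if $\gamma$ acted by a translation of order less than $3^m$. So $f$ has a $D_m$-invariant representative in $V$ for every $m$. By compactness it has a representative in $V_0$, a contradiction.

Let $\mu$ be the image in $K$ of the law of a function whose values are independent and uniform on $\{0,1\}$. Define $\rho_n$ in the same way from a function that has such values on $[0,1/n)$ and vanishes elsewhere. Then $(\rho_n\gamma_n)^n=\mu$, so $\mu$ is infinitely divisible.

Assume that a translate of $\mu$ belongs to a continuous convolution semigroup. Its image in $\Gamma$ is a point mass, so the semigroup lives on $K$ by the proof of Theorem \ref{thm:embedding}. We apply the homomorphism
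\[ K\to(\Z/3\Z)^2,\qquad f\mapsto\bigl(f(1/3)-f(0),\,f(2/3)-f(0)\bigr), \]
and obtain an embeddable measure on $(\Z/3\Z)^2$ with exactly seven atoms. By Theorem \ref{thm:embedding} this is a Poisson measure. Its support is therefore a subgroup, which is impossible.
\end{example}

\appendix

\section{Triangular Arrays}

Khinchin's classical theorem states that limits of infinitesimal triangular arrays on the real line are infinitely divisible. On discrete groups, Shah \cite{shah} proved that limits of commutative infinitesimal arrays are embeddable if the array is normal, if the group is linear in characteristic zero, or if it is a finite extension of a solvable group. None of these conditions is needed.

\begin{thm}
\label{thm:khinchin}
Let $G$ be a discrete group. For each $n$, let $\mu_{n,1},\dots,\mu_{n,m_n}$ be commuting probability measures on $G$, and assume that $\min_j\mu_{n,j}(1)\to1$. If the products $\mu_{n,1}\cdots\mu_{n,m_n}$ converge pointwise to a probability measure $\mu$, then $\mu$ is a Poisson measure.
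\end{thm}

We reduce this to Theorem \ref{thm:powers} by comparison with the accompanying Poisson measures. The comparison is a square function estimate of a kind familiar from the theory of Hilbert space contractions.

\begin{lemma}
\label{lem:accompanying}
Let $0<\eps\leq1/2$ and let $\mu_1,\dots,\mu_m$ be probability measures with $\mu_j(1)\geq1-\eps$. Put $w_j\coloneqq\mu_j-1$. Then $e^{w_1}\cdots e^{w_m}$ and $\mu_1\cdots\mu_m$ differ by at most $3\eps/2$ at every point of $G$.
\end{lemma}
\begin{proof}
We let measures act on $\ell^2(G)$ by left convolution. There are probability measures $\kappa_j$ with $w_j=\eps(\kappa_j-1)$. Let $T$ be either $\mu_j$ or $e^{w_j}$. Then $T=\sum_{i\geq0}p_i\kappa_j^i$ is a convex combination with $p_0p_1\geq\eps/3$. The identity
\[ \Bigl\lVert\sum_ip_iv_i\Bigr\rVert_2^2=\sum_ip_i\norm{v_i}_2^2-\sum_{i<i'}p_ip_{i'}\norm{v_i-v_{i'}}_2^2, \]
applied to $v_i=\kappa_j^if$, gives
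\begin{equation}
\label{eqn:square}
\norm{w_jf}_2^2\leq3\eps\bigl(\norm{f}_2^2-\norm{Tf}_2^2\bigr)\quad\text{for all }f\in\ell^2(G).
\end{equation}
The same estimate holds for the adjoints $w_j^*$ and $T^*$.

We have $e^{w_j}-\mu_j=w_j\varphi_jw_j$, where $\varphi_j\coloneqq\int_0^1(1-s)e^{sw_j}\,ds$ has norm at most $1/2$. With $E_j\coloneqq e^{w_1}\cdots e^{w_{j-1}}$ and $M_j\coloneqq\mu_{j+1}\cdots\mu_m$, it follows that
\[ e^{w_1}\cdots e^{w_m}-\mu_1\cdots\mu_m=\sum_{j=1}^mE_jw_j\varphi_jw_jM_j. \]
For unit vectors $f$ and $g$, estimate \eqref{eqn:square} bounds each of $\sum_j\norm{w_jM_jf}_2^2$ and $\sum_j\norm{w_j^*E_j^*g}_2^2$ by a telescoping sum of value at most $3\eps$. By the Cauchy--Schwarz inequality, the difference has operator norm at most $3\eps/2$. It remains to take point masses for $f$ and $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:khinchin}]
Let $W_n\coloneqq\sum_j(\mu_{n,j}-1)$. Since each row commutes, Lemma \ref{lem:accompanying} shows that $e^{W_n}\to\mu$ pointwise. Choose integers $k_n\geq n(1+\norm{W_n})$ and put $\nu_n\coloneqq e^{W_n/k_n}$. Then $\nu_n^{k_n}\to\mu$ and $\nu_n(1)\to1$. In Theorem \ref{thm:powers}(a) we thus have $x_n\in H$ for large $n$. Hence $z\in H$ and $\mu=\pi z=\pi$.
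\end{proof}

\end{document}
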